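\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ot}{\otimes}

\begin{document}
\title{The dimension of families of braidings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many parameters a family of invertible solutions of the constant Yang--Baxter equation on an $n$-dimensional space can have. For irreducible families containing a braiding that comes from a pointed Hopf algebra the maximum is $n^4/16+O(n^{31/8})$. The same holds for families containing a dual unitary braiding, for instance a non-degenerate set-theoretic solution.

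The main tool is a bound for the second fundamental form of the family that survives specialization to singular points.
\end{abstract}

\section{Introduction}

Hietarinta solved the constant Yang--Baxter equation in dimension two \cite{H1} and found the upper triangular solutions in dimension three \cite{H2}. Already in dimension three the general classification is open \cite{MR2}. In arbitrary dimension $n$ there are complete lists for special shapes, such as the charge conserving solutions of Martin and Rowell \cite{MR1}. These have only $O(n^2)$ non-zero entries, and it has been asked what fraction of all solutions such lists account for \cite{MR2}. Singular solutions with of the order of $n^3$ parameters were constructed in \cite{TBH}.

When a classification is out of reach one can still ask for the size of the solution set. Neretin determined the dimension of the variety of $n$-dimensional Lie algebras asymptotically \cite{Ne}. For racks, which are set-theoretic solutions of the Yang--Baxter equation, Blackburn constructed $2^{(1/4+o(1))n^2}$ examples of order $n$ \cite{Bl}, and Ashford and Riordan proved the matching upper bound \cite{AR}. The corresponding problem for linear solutions is to find the dimension of the variety of braidings. We know of no earlier result that improves asymptotically on the trivial upper bound $n^4$, even for triangular braidings.

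We solve this problem for the irreducible components that meet one of two classes. The first consists of the braidings induced by Yetter--Drinfeld modules over pointed bialgebras. It contains the braidings of group type, the triangular braidings of \cite{U1}, and so those of the integrable finite-dimensional modules over quantized enveloping algebras. The second consists of the dual unitary braidings and contains all linearized non-degenerate set-theoretic solutions. We prove (Theorem \ref{thm_main}) that every such component has dimension at most
\[ \lfloor n^2/4\rfloor^2+30\,n^{31/8}. \]
A well-known family through the flip has dimension $\lfloor n^2/4\rfloor^2$, so the constant $1/16$ is optimal. Only one point of the component has to be special; the other points need not be triangular, rigid or unitary. The problem is not settled for components that meet neither class, see Remark \ref{rem_open}.

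The proof starts from the fact that there are $n^6$ equations in $n^4$ unknowns. Hence the quadratic terms of the equations, evaluated on a tangent space, span a space of dimension at most $n^4$. This condition is closed and can be moved to the special point. There it forces almost all tangent vectors to have square-zero tensor legs. To separate the quadratic terms from each other we fix the entries belonging to a small random set of indices, a device related to the one used for racks in \cite{AR}. Pointedness enters through the flag criterion of Radford \cite{Ra} and Ufer \cite{U2}.

\medskip
Section \ref{sect_classes} introduces the two classes of braidings and the example giving the lower bound. Section \ref{sect_tangent} deals with limits of tangent spaces, and Section \ref{sect_blocks} cuts such a space into blocks. The central estimate is proved in Section \ref{sect_estimate} and applied in Section \ref{sect_main}.

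We work over an algebraically closed field $k$ of any characteristic, except that $k=\mathbb C$ whenever Hermitian products occur. $M$ is a vector space of dimension $n$ with basis $m_1,\ldots,m_n$ and dual basis $m^1,\ldots,m^n$, and $\tau$ is the flip of $M\ot M$.

\section{Flagged and dual unitary braidings}
\label{sect_classes}

A \emph{braiding} on $M$ is an automorphism $c$ of $M\ot M$ with $c_{12}c_{23}c_{12}=c_{23}c_{12}c_{23}$. For $R=\tau c$ this equation reads
\begin{equation}\label{eq_ybe}
R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}=0.
\end{equation}
Let $Y(M)\subset GL(M\ot M)$ be the closed subset defined by \eqref{eq_ybe}. We identify it with the set of braidings.

\begin{defn}
A braiding $c=\tau R$ is \emph{flagged} if there are subspaces $0=M_0\subset M_1\subset\ldots\subset M_n=M$ with $\dim M_i=i$ and $c(M_i\ot M)\subset M\ot M_i$ for all $i$.
\end{defn}

In this case we choose the basis so that $m_1,\ldots,m_i$ span $M_i$. Then there are $g_i\in\End(M)$ with
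\begin{equation}\label{eq_flag}
R(m_i\ot y)\in m_i\ot g_iy+M_{i-1}\ot M\qquad(y\in M).
\end{equation}
The $g_i$ are the diagonal blocks of the invertible block triangular map $R$, so they are invertible.

\begin{thm}[{\cite[Theorem 3]{Ra}, \cite[Section 4]{U2}}]\label{thm_pointed}
A braiding is flagged if and only if it is induced by a Yetter--Drinfeld module structure on $M$ over a pointed bialgebra. A rigid braiding is flagged if and only if it is induced by such a structure over a pointed Hopf algebra.
\end{thm}

The right triangular braidings of \cite{U1} are flagged by their definition. The left triangular ones become flagged under the automorphism $c\mapsto\tau c\tau$ of $Y(M)$.

\begin{defn}[cf.\ \cite{BKP}]
A braiding $c=\tau R$ over $\mathbb C$ is \emph{dual unitary} if in some basis both the matrix of $R$ and its transpose in the first tensor factor are unitary.
\end{defn}

In this case we use such a basis and declare it orthonormal. The transpose in the second factor is then unitary too. So for all $u,y\in M$ and all indices $i,j$,
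\begin{align}
\sum_{l,j'}|(m^i\ot m^{j'})R(m_l\ot y)|^2&=\|y\|^2,\label{eq_du1}\\
\sum_{l,i'}|(m^{i'}\ot m^j)R(u\ot m_l)|^2&=\|u\|^2.\label{eq_du2}
\end{align}
The linearization of a bijective non-degenerate set-theoretic solution \cite{ESS} is dual unitary, because $R$ and its partial transposes are permutation matrices.

\begin{exmp}\label{ex_lower}
For a subspace $M'\subset M$ put
\[ N(M'):=\Hom(M/M',M')\subset\End(M). \]
Then $N(M')^2=0$ and $\dim N(M')\le\lfloor n^2/4\rfloor$, with equality for $\dim M'=\lfloor n/2\rfloor$. Let $r\in N(M')\ot N(M')$. The product of any two of $r_{12},r_{13},r_{23}$ vanishes, so $R=1+r$ lies in $Y(M)$. The braiding $\tau R$ is left and right triangular with respect to any ordered basis that ends with a basis of $M'$. This gives an irreducible family of dimension $\lfloor n^2/4\rfloor^2$. It contains the flip, which is flagged and dual unitary.
\end{exmp}

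\section{Limits of tangent spaces}
\label{sect_tangent}

For $R,r,s\in\End(M\ot M)$ let $Q_R(r,s)\in\End(M^{\ot3})$ be the coefficient of $\alpha\beta$ in the left hand side of \eqref{eq_ybe}, evaluated at $R+\alpha r+\beta s$. It is a sum of twelve terms. Each arises from one of the two products in \eqref{eq_ybe} by replacing one factor by $r$ and another one by $s$.

\begin{prop}\label{prop_limit}
Let $Z\subset Y(M)$ be closed and irreducible and let $R\in Z$. There is a subspace $T\subset\End(M\ot M)$ with $\dim T=\dim Z$ and
\begin{equation}\label{eq_span}
\dim\operatorname{span}\{Q_R(r,s)\mid r,s\in T\}\le n^4.
\end{equation}
\end{prop}

\begin{proof}
Give $Z$ its reduced structure. First let $R$ be a smooth point and $T$ the tangent space. For $r,s\in T$ smoothness provides a point $R+\alpha r+\beta s+\alpha\beta q$ of $Z$ over $k[\alpha,\beta]/(\alpha^2,\beta^2)$. Therefore $Q_R(r,s)=-d_R(q)$, where $d_R$ is the differential at $R$ of the left hand side of \eqref{eq_ybe}. The domain of $d_R$ has dimension $n^4$, so \eqref{eq_span} holds.

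Let $G$ be the Grassmannian of subspaces of dimension $\dim Z$ in $\End(M\ot M)$. Condition \eqref{eq_span} bounds the rank of a morphism of vector bundles on $Z\times G$, so it defines a closed subset. As $G$ is complete, the image of this subset in $Z$ is closed. It contains all smooth points and hence equals $Z$.
\end{proof}

Next we isolate a single term of $Q_R$. This is done in two ways, one for each tensor leg.

\begin{defn}
A \emph{reading} is one of the following two sets of data. Each consists of spaces $E,P$ of dimensions $n,n^2$, an identification $\End(M\ot M)=E\ot M\ot P$, maps $s_{ab}\in\Hom(E,M)$ attached to each $s\in\End(M\ot M)$, and linear maps $\kappa^{ab}_{ij}:\End(M^{\ot3})\to P$. All indices run from $1$ to $n$.
\begin{enumerate}
\item $E=M$ and $P=(M\ot M)^*$. The tensor $e\ot y\ot\pi$ is the map $v\mapsto\pi(v)\,y\ot e$, and
\begin{align*}
s_{ab}(e)&=(\id\ot m^b)\,s(m_a\ot e),\\
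\kappa^{ab}_{ij}(F)&=(m^i\ot m^j\ot m^b)F(m_a\ot-\ot-).
\end{align*}
\item $E=M^*$ and $P=\End(M)$. The tensor $e\ot y\ot\pi$ is the map $x\ot v\mapsto e(x)\,\pi(v)\ot y$, and
\begin{align*}
s_{ab}(e)&=(e\ot\id)\,s(m_a\ot m_b),\\
\kappa^{ab}_{ij}(F)&=-(\id\ot m^i\ot m^j)F(m_a\ot m_b\ot-).
\end{align*}
\end{enumerate}
For a subspace $X\subset E$, a map $\sigma\in\Hom(X,M)$ and $r=\sum e\ot y\ot\pi\in X\ot M\ot P$ put
\[ (\sigma*r)_{ij}:=\sum\,(m^i\ot m^j)R(\sigma(e)\ot y)\;\pi\ \in P. \]
\end{defn}

We say that $r\in\End(M\ot M)$ \emph{avoids} a set $\Lambda$ of indices if every matrix entry of $r$ with at least one of its four indices in $\Lambda$ is zero. This imposes at most $4|\Lambda|n^3$ linear conditions.

\begin{lem}\label{lem_isolate}
Fix a reading. If $r$ avoids $\{a,b,i\}$ and $(m^i\ot m^j)s=0$, then
\[ \kappa^{ab}_{ij}(Q_R(r,s))=(s_{ab}*r)_{ij}. \]
\end{lem}

\begin{proof}
Write the two products in \eqref{eq_ybe} as $A_{12}B_{13}C_{23}$ and $A'_{23}B'_{13}C'_{12}$.

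In the first reading the first input is $m_a$, and $m^i$ and $m^b$ are applied to the first and third output. The vector $m_a$ enters $B$ and $C'$ directly. The form $m^i$ is applied directly to $A$ and $B'$, and $m^b$ to $A'$. So a term vanishes unless $r$ is in position $C$. Then $s$ is in position $A$ or $B$, and position $A$ gives zero since $(m^i\ot m^j)s=0$. The remaining term is $R_{12}s_{13}r_{23}$.

In the second reading $m_a$ enters $B$ and $C'$, the vector $m_b$ enters $C$, and $m^i$ is applied to $A$ and $A'$. So $r$ must be in position $B'$. For $s$ position $A'$ gives zero, and the remaining term is $-R_{23}r_{13}s_{12}$.

In both cases $\kappa^{ab}_{ij}$ maps the remaining term to $(s_{ab}*r)_{ij}$ by the definitions.
\end{proof}

\section{Blocks of a tangent space}
\label{sect_blocks}

In this section and the next we fix $R\in Y(M)$, a subspace $T$ satisfying \eqref{eq_span}, a reading, a real number $\lambda>0$ and an integer $1\le K\le n$. For a subspace $X\subset E$ define
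\[ T^X:=T\cap(X\ot M\ot P),\qquad T_X:=\{s\in T\mid s_{ab}(X)=0\text{ for all }a,b\}. \]
We look for an $X$ such that both spaces have small codimension in $T$. As in the construction of Harder--Narasimhan filtrations, choose $X$ so that
\[ \codim_TT^X+\lambda\dim X \]
is minimal. The minimum exists because this expression takes finitely many values. Comparison with $E$ and with the subspaces of $X$ gives
\begin{align}
\codim_TT^X&\le\lambda n,\label{eq_small}\\
\dim T^X-\dim T^{X'}&\ge\lambda\dim(X/X')\qquad\text{for all }X'\subset X.\label{eq_spread}
\end{align}
It remains to bound $t:=\codim_TT_X$.

Order the pairs $p=(a,b)$ lexicographically. For a subspace $U\subset T$ define its \emph{blocks}
\[ S_p(U):=\{s_p|_X\mid s\in U,\ s_{p'}|_X=0\text{ for all }p'<p\}\subset\Hom(X,M). \]
Their dimensions add up to the dimension of the image of $U$ under $s\mapsto(s_p|_X)_p$. In particular
\begin{equation}\label{eq_total}
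\sum_p\dim S_p(T)=t.
\end{equation}

Now let $A,B,I$ be sets of $K$ indices each; they will be chosen later. Put
\begin{align*}
T_0&:=\{r\in T^X\mid r\text{ avoids }A\cup B\cup I\},\\
U_j&:=\{s\in T\mid (m^i\ot m^j)s=0\text{ for all }i\in I\}\qquad(1\le j\le n).
\end{align*}
The codimension of $U_j$ in $T$ is at most $Kn^2$, and $S_p(U_j)\subset S_p(T)$. Thus we have
\begin{equation}\label{eq_loss}
\dim T^X-\dim T_0\le12Kn^3,\qquad \sum_p\bigl(\dim S_p(T)-\dim S_p(U_j)\bigr)\le Kn^2.
\end{equation}
Finally let $W_{p,j}\subset P^I$ be the span of the tuples $\bigl((\sigma*r)_{ij}\bigr)_{i\in I}$ with $\sigma\in S_p(U_j)$ and $r\in T_0$.

\begin{lem}\label{lem_budget}
For every $j$ we have $\sum_{p\in A\times B}\dim W_{p,j}\le n^4$.
\end{lem}

\begin{proof}
Let $\mathcal W$ be the span in \eqref{eq_span} and put $\kappa^p:=(\kappa^p_{ij})_{i\in I}:\mathcal W\to P^I$. For $p\in A\times B$ let $\mathcal W_p$ be the common kernel of the $\kappa^{p'}$ with $p'\in A\times B$ and $p'<p$. Then
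\[ \sum_{p\in A\times B}\dim\kappa^p(\mathcal W_p)\le\dim\mathcal W\le n^4. \]
Let $r\in T_0$, and let $s\in U_j$ satisfy $s_{p'}|_X=0$ for all $p'<p$. Since $r\in X\ot M\ot P$, Lemma \ref{lem_isolate} shows that $Q_R(r,s)$ lies in $\mathcal W_p$ and that $\kappa^p$ maps it to $\bigl((s_p|_X*r)_{ij}\bigr)_{i\in I}$. Hence $W_{p,j}\subset\kappa^p(\mathcal W_p)$.
\end{proof}

\section{The central estimate}
\label{sect_estimate}

We now bound the spaces $W_{p,j}$ from below. This is the only step that uses a special property of $R$.

\begin{prop}\label{prop_flagged}
If $\tau R$ is flagged, then $\lambda t\le12Kn^6+2n^9/K^3$.
\end{prop}

\begin{proof}
For a subspace $S\subset\Hom(X,M)$ put
\[ L_i(S):=\{m^i\sigma\mid\sigma\in S,\ \sigma(X)\subset M_i\}\subset X^*. \]
Then $\sum_i\dim L_i(S)=\dim S$. Write $L_{p,i}:=L_i(S_p(T))$. These spaces do not depend on $A,B,I$, and by \eqref{eq_total} their dimensions add up to $t$. If $A,B,I$ are chosen independently and uniformly at random, a given triple $(p,i)$ lies in $\Pi:=A\times B\times I$ with probability $(K/n)^3$. So we can choose them with
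\begin{equation}\label{eq_average}
\sum_{(p,i)\in\Pi}\dim L_{p,i}\ge(K/n)^3t.
\end{equation}

Let $L^j_{p,i}:=L_i(S_p(U_j))\subset L_{p,i}$ and let $\delta_{p,i,j}$ be its codimension in $L_{p,i}$. By \eqref{eq_loss},
\begin{equation}\label{eq_delta}
\sum_{(p,i)\in\Pi}\delta_{p,i,j}\le Kn^2\qquad\text{for every }j.
\end{equation}
For $\ell\in X^*$ consider the linear map
\[ \theta_{ij}(\ell):=\ell\ot(m^jg_i)\ot\id_P:\ T_0\to P, \]
and let $d_{p,i,j}$ be the largest rank of $\theta_{ij}(\ell)$ for $\ell\in L^j_{p,i}$.

If $\sigma(X)\subset M_i$, then \eqref{eq_flag} gives
\[ (\sigma*r)_{ij}=\theta_{ij}(m^i\sigma)\,r,\qquad(\sigma*r)_{i'j}=0\quad\text{for }i'>i. \]
Filter $W_{p,j}$ by the last non-zero component. For $i\in I$ the $i$-th subquotient has dimension at least $d_{p,i,j}$. With Lemma \ref{lem_budget} we obtain
\begin{equation}\label{eq_d}
\sum_{(p,i)\in\Pi}d_{p,i,j}\le n^4\qquad\text{for every }j.
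\end{equation}

Fix $(p,i)\in\Pi$. We estimate the codimension in $T_0$ of the common kernel of all $\theta_{ij}(\ell)$ with $\ell\in L_{p,i}$ and $1\le j\le n$. As $g_i$ is invertible, the forms $m^jg_i$ are a basis of $M^*$. So this kernel is $T_0\cap T^{X'}$, where $X'\subset X$ is the annihilator of $L_{p,i}$. By \eqref{eq_spread} and \eqref{eq_loss} its codimension is at least $\lambda\dim L_{p,i}-12Kn^3$.

On the other hand, for each $j$ extend a basis of $L^j_{p,i}$ to a basis of $L_{p,i}$. The former has at most $n$ elements, each giving a map of rank at most $d_{p,i,j}$. Each of the $\delta_{p,i,j}$ further elements gives a map of rank at most $\dim P=n^2$. Therefore
\[ \lambda\dim L_{p,i}-12Kn^3\le\sum_{j=1}^n\bigl(n\,d_{p,i,j}+n^2\delta_{p,i,j}\bigr). \]
Sum over the $K^3$ elements of $\Pi$ and use \eqref{eq_average}, \eqref{eq_delta} and \eqref{eq_d}:
\[ \lambda(K/n)^3t-12K^4n^3\le n^6+Kn^5\le2n^6.\qedhere \]
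\end{proof}

For dual unitary braidings we replace ranks by sums of squares. This needs a suitable Hermitian product on $X$, which we find by the minimization method of Kempf and Ness \cite{KN}. Fix a Hermitian product on $P$.

\begin{lem}\label{lem_scaling}
There is a Hermitian product on $X$ such that for all $\ell\in X^*$
\[ \sum_r\|(\ell\ot\id)r\|^2\ge\frac\lambda2\|\ell\|^2, \]
where $r$ runs through an orthonormal basis of $T^X\subset X\ot M\ot P$.
\end{lem}

\begin{proof}
Start with any Hermitian product on $X$, and fix a basis of $T^X$ and an orthonormal basis $(f_\mu)$ of $M\ot P$. For a Hermitian form $h\ge1$ on $X$ let $G(h)$ be the Gram determinant of the basis of $T^X$ with respect to the product induced by $h$.

Let $x_1,\ldots,x_d$ be an orthonormal eigenbasis of $h$ with eigenvalues $h_1\ge\ldots\ge h_d\ge1$. The Cauchy--Binet formula gives
\[ G(h)=\sum_\Delta|p_\Delta|^2\prod_\nu h_\nu^{\,n_\nu(\Delta)}. \]
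Here $\Delta$ runs through the sets of $\dim T^X$ pairs $(\nu,\mu)$, the number $p_\Delta$ is the corresponding Pl\"ucker coordinate with respect to the basis $(x_\nu\ot f_\mu)$, and $n_\nu(\Delta)$ counts the pairs in $\Delta$ with first entry $\nu$.

Call $\Delta$ admissible if $n_1(\Delta)+\ldots+n_\nu(\Delta)\ge\lambda\nu$ for all $\nu$. By \eqref{eq_spread} the coordinates with first entry at most $\nu$ span a space of dimension at least $\lambda\nu$ in $(T^X)^*$. Choosing independent coordinates greedily, we find an admissible $\Delta$ with $p_\Delta\ne0$. The orthonormal bases of $X$ form a compact set. So the sum of the $|p_\Delta|^2$ over admissible $\Delta$ is bounded below by a constant $\gamma>0$ independent of $h$. For admissible $\Delta$, summation by parts gives $\sum_\nu n_\nu(\Delta)\log h_\nu\ge\lambda\sum_\nu\log h_\nu$. Hence $G(h)\ge\gamma(\det h)^\lambda$.

It follows that $\log G(h)-\frac\lambda2\log\det h$ attains its minimum on $\{h\ge1\}$ at some $h_0$. Take $h_0$ as the new product on $X$. For $\varepsilon\ge0$ the form $h_0+\varepsilon|\ell|^2$ is again at least $1$, so the derivative in $\varepsilon$ at $0$ is non-negative. This derivative is $\sum_r\|(\ell\ot\id)r\|^2-\frac\lambda2\|\ell\|^2$.
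\end{proof}

\begin{prop}\label{prop_du}
If $\tau R$ is dual unitary, then $\lambda t\le24Kn^6+4n^9/K^3$.
\end{prop}

\begin{proof}
Give $X$ the product of Lemma \ref{lem_scaling} and $\Hom(X,M)$ the Hilbert--Schmidt product. For subspaces $S\subset\Hom(X,M)$ and $V\subset X\ot M\ot P$ put
\[ \mu_{ij}(S,V):=\sum_{\sigma,r}\|(\sigma*r)_{ij}\|^2, \]
where $\sigma$ and $r$ run through orthonormal bases of $S$ and $V$. This number does not depend on the bases and is additive for orthogonal sums in each argument. We claim:
\begin{enumerate}
\item[(a)] $\sum_{i,j}\mu_{ij}(S,T^X)\ge\frac\lambda2\dim S$.
\item[(b)] $\sum_j\mu_{ij}(S,V)\le\dim V$ for every $i$.
\item[(c)] $\sum_i\mu_{ij}(S,V)\le n^2\dim S$ for every $j$.
\item[(d)] $\sum_{i\in I}\mu_{ij}(S_p(U_j),T_0)\le n\dim W_{p,j}$ for all $p,j$.
\end{enumerate}
As $R$ is unitary, $\sum_{i,j}\|(\sigma*r)_{ij}\|^2=\sum_l\|(m^l\sigma\ot\id)r\|^2$. So (a) follows from Lemma \ref{lem_scaling}.

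For the other claims let $(x_\nu)$ and $(\pi_\rho)$ be orthonormal bases of $X$ and $P$, and let $(x^\nu)$ be dual to $(x_\nu)$. To prove (b), enlarge $S$ to $\Hom(X,M)$ and use the basis $m_lx^\nu$. By \eqref{eq_du1} each unit vector $r$ then contributes $1$. To prove (c), enlarge $V$ to $X\ot M\ot P$ and use the basis $x_\nu\ot m_l\ot\pi_\rho$. By \eqref{eq_du2} each unit vector $\sigma$ then contributes $\dim P=n^2$.

For (d) let $z=(z_i)_{i\in I}$ be a unit vector of $W_{p,j}$, and put $\tilde z:=\sum_{i\in I}m_i\ot m_j\ot z_i$. Enlarging both spaces as above, we get
\[ \sum_{\sigma,r}\bigl|\bigl\langle((\sigma*r)_{ij})_{i\in I},z\bigr\rangle\bigr|^2\le\dim X\sum_{l,l',\rho}|\langle R(m_l\ot m_{l'})\ot\pi_\rho,\tilde z\rangle|^2=\dim X\le n. \]
Summation over an orthonormal basis of $W_{p,j}$ gives (d).

By (a), \eqref{eq_total} and averaging we can choose $A,B,I$ with
\[ \sum_{p\in A\times B}\,\sum_{i\in I}\,\sum_j\mu_{ij}(S_p(T),T^X)\ge\frac\lambda2(K/n)^3t. \]
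Replace $T^X$ by $T_0$. By (b) and \eqref{eq_loss} the left hand side decreases by at most $K^3\cdot12Kn^3$. Next replace $S_p(T)$ by $S_p(U_j)$ in the terms with index $j$. By (c) and \eqref{eq_loss} it decreases by at most $n\cdot n^2\cdot Kn^2$. By (d) and Lemma \ref{lem_budget} what is left is at most $n\cdot n\cdot n^4$. Thus
\[ \frac\lambda2(K/n)^3t\le12K^4n^3+Kn^5+n^6\le12K^4n^3+2n^6.\qedhere \]
\end{proof}

\section{How large can a family of braidings be?}
\label{sect_main}

\begin{thm}\label{thm_main}
Let $Z\subset Y(M)$ be closed and irreducible. Assume that $Z$ contains a flagged braiding, or that $k=\mathbb C$ and $Z$ contains a dual unitary braiding. Then
\[ \dim Z\le\lfloor n^2/4\rfloor^2+30\,n^{31/8}. \]
There is such a $Z$ of dimension $\lfloor n^2/4\rfloor^2$ which satisfies both assumptions over $\mathbb C$, and the first one over every $k$.
\end{thm}

\begin{proof}
The last statement is Example \ref{ex_lower}. Let $R\in Z$ be the special point and take $T$ from Proposition \ref{prop_limit}. Put $K:=\lceil n^{3/4}\rceil$ and $\lambda:=7n^{23/8}$. Since $n^{3/4}\le K\le2n^{3/4}$, Propositions \ref{prop_flagged} and \ref{prop_du} give $\lambda t\le52\,n^{27/4}$, and so $t\le8n^{31/8}$. Together with \eqref{eq_small} this shows, for each of the two readings,
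\[ \codim_T(T^X\cap T_X)\le15\,n^{31/8}. \]

In the first reading $X$ is a subspace $M'$ of $M$. The elements of $T^X$ have image in $M\ot M'$, and those of $T_X$ vanish on $M\ot M'$. So $T^X\cap T_X\subset\End(M)\ot N(M')$.

In the second reading $X$ is the annihilator of a subspace $M''\subset M$. The elements of $T^X$ vanish on $M''\ot M$, and those of $T_X$ have image in $M''\ot M$. So $T^X\cap T_X\subset N(M'')\ot\End(M)$.

Hence $T$ has a subspace of codimension at most $30\,n^{31/8}$ that is contained in $N(M'')\ot N(M')$. The latter space has dimension at most $\lfloor n^2/4\rfloor^2$, and $\dim T=\dim Z$.
\end{proof}

\begin{cor}
Each of the following numbers is $n^4/16+O(n^{31/8})$.
\begin{enumerate}
\item The dimension of the variety of braidings on $M$ that are induced by Yetter--Drinfeld modules over pointed bialgebras.
\item The dimension of the set of right triangular braidings, and that of the set of left triangular braidings.
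\item The largest dimension of a component of $Y(M)$ that contains a braiding induced by a Yetter--Drinfeld module over a pointed Hopf algebra.
\item For $k=\mathbb C$, the largest dimension of a component of $Y(M)$ that contains a linearized bijective non-degenerate set-theoretic solution.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm_pointed} the set in (1) is the set of flagged braidings. It is closed because the flag variety is complete. The sets in (2) are constructible and consist of flagged braidings, after applying $c\mapsto\tau c\tau$ if necessary. So Theorem \ref{thm_main} gives all upper bounds. Example \ref{ex_lower} gives the lower bounds, since the flip is of the kinds in (3) and (4).
\end{proof}

A change of basis accounts for at most $n^2$ parameters. So the asymptotics is the same if braidings are counted up to isomorphism.

\begin{rem}
Invertibility is essential. If $c$ vanishes on $M'\ot M$ and has image in $M\ot M'$, then $c_{23}c_{12}=0$ and both sides of the braid equation vanish. These singular solutions form a linear space of dimension $n^2\lfloor n^2/4\rfloor$ when $\dim M'=\lfloor n/2\rfloor$.
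\end{rem}

\begin{rem}\label{rem_open}
A second family reaches the dimension $\lfloor n^2/4\rfloor^2$ for a different reason. Let $M=M'\oplus M''$ with $\dim M'=\lfloor n/2\rfloor$, and let $g:M'\ot M''\to M''\ot M'$ be any linear isomorphism. Let $c$ be $g$ on $M'\ot M''$, $g^{-1}$ on $M''\ot M'$, and the identity on $M'\ot M'$ and $M''\ot M''$. This is a linear version of the bipartite solutions of \cite{Mi}.

Both sides of the braid equation equal $g_{12}g_{23}$ on $M'\ot M'\ot M''$ and $g_{23}g_{12}$ on $M'\ot M''\ot M''$. They equal the inverses of these maps on $M''\ot M'\ot M'$ and $M''\ot M''\ot M'$, and the identity on the other four summands. For $n\ge4$ these braidings are not flagged, since a flag would induce one for the identity of $M'\ot M'$.

We do not know whether the bound $(1/16+o(1))n^4$ holds for all components of $Y(M)$. A proof would have to account for this family as well as for Example \ref{ex_lower}.
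\end{rem}

\end{document}
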